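\documentclass[runningheads]{llncs}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\pt}[1]{\mathsf{#1}}
\newcommand{\famA}{\mathrm{A}}
\newcommand{\famB}{\mathrm{B}}

\begin{document}

\title{Optimal Staged Self-Assembly of\\Arbitrary Polyominoes at Temperature 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Winslow (2013) compared staged self-assembly systems with polyomino context-free grammars and asked how such techniques relate to the optimal assembly of arbitrary shapes.
We determine the optimum up to a constant factor when scaling is permitted, and show that reaching it requires no cooperative bonding.

For every labeled polyomino of Kolmogorov complexity $K$, a two-dimensional temperature-1 staged system of size $O(K/\log K)$ with a \emph{constant} number of stages has a scaled copy of the polyomino as its only product.
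No system at any fixed temperature is asymptotically smaller.
The scale is polynomial in the length and running time of the polyomino's program, and the same size can be achieved with 12 glues.
As a consequence, the worst-case ratio of the smallest system for a scaled copy of an $n$-cell polyomino over its smallest grammar is $\Theta(\log n/\log\log n)$.
\end{abstract}

\section{Introduction}

In the tile assembly model of Winfree~\cite{Winfree}, square \emph{tiles} attach when the \emph{glues} they share have total strength at least a \emph{temperature} $\tau$.
At $\tau=2$ a tile can be made to wait for two neighbors.
Soloveichik and Winfree~\cite{SW} used this \emph{cooperation} to prove that $\Theta(K/\log K)$ tile types are necessary and sufficient to assemble a shape at some scale, where $K$ is the Kolmogorov complexity of the shape.
At $\tau=1$ any single bond is enough.
Obstacles can then replace cooperation in three dimensions~\cite{CFS,FS}, but directed seeded assembly in the plane is decidable~\cite{MR}.

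The \emph{staged} model of Demaine et al.~\cite{Staged} has no seed.
Assemblies form in separate bins, and the products of some bins are poured into others.
Winslow~\cite{Winslow} measured the \emph{size} of a staged system by the number of pourings, and compared it with the size of a \emph{polyomino context-free grammar (PCFG)}.
He showed that $\tau=1$ systems can be smaller than grammars by a factor of $\Omega(n/\log^3 n)$ for polyominoes with $n$ cells.
In the other direction he obtained bounds of $\Omega(\log n/\log\log n)$ and, for scaled replicas with some fuzz, $O(\log n)$.
So grammars do not characterize efficient staged assembly, and his paper ends with the general problem of assembling arbitrary shapes optimally.

Chalk et al.~\cite{Chalk} later gave nearly tight bounds for scaled shapes in terms of Kolmogorov complexity, but their constructions use $\tau=2$.
At $\tau=1$, Behsaz, Ma\v{n}uch, and Stacho~\cite{BMS} showed that staged systems can simulate Turing machines, and Demaine et al.~\cite{DFSS} assembled any polyomino at constant scale with a number of bins proportional to its number of corners.
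To our knowledge, it was not known whether $\tau=1$ systems can meet the Kolmogorov bound.

Here we show that they can, for every labeled polyomino.
After the standard lower bound (Sect.~\ref{sec:lower}), we turn any program $p$ that prints a polyomino in $t$ steps into a $\tau=1$ system of size $O(|p|/\log|p|)$ with $O(1)$ stages (Sect.~\ref{sec:upper}).
The system has a single final product: an exact copy of the polyomino at scale $(t+|p|)^{O(1)}$.
Every bin is finite and no assembly is destroyed.
Allowing a few more stages reduces the number of glues to 12 (Sect.~\ref{sec:glues}).
For scaled polyominoes, the result also shows that Winslow's lower bound on systems over grammars is tight (Sect.~\ref{sec:pcfg}).

The difficulty at $\tau=1$ is that a computation can start anywhere, with arbitrary guesses about its past and future.
All of these false starts must stop growing, and all must end up inside the one final product.
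We stop them with an idea of Adleman et al.~\cite{AKKRS}: a path that checks itself wherever it touches itself can be forced to follow a plane-filling curve.
We build the curve with the fixed-point method of Durand, Romashchenko, and Shen~\cite{DRS}, and erase the computation at the end in the manner of covert computation~\cite{CLSW,CGSW}.
The new ingredient is the treatment of false starts.
Each one, however wrong its computation, has the shape and labels of an arc of a single loop filling the target.
We grow two independent families of such arcs and make an arc bond only to an arc that exactly completes it.

\section{Staged Self-Assembly}
\label{sec:defs}

We use the model of~\cite{Winslow}.
A \emph{tile} is a non-rotatable unit square with a \emph{label} from a fixed finite alphabet and a glue on each side.
Abutting sides with equal glues form a \emph{bond} with the strength of that glue; the \emph{null} glue has strength 0.
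An \emph{assembly} at temperature $\tau$ is a finite arrangement of tiles on the lattice, up to translation, in which every cut has strength at least $\tau$.
Two assemblies \emph{combine} if disjoint translates of them form an assembly.
At $\tau=1$ this means that they do not overlap and share a bond.

A \emph{mixing} starts with a set of assemblies and \emph{assembles} everything obtainable from them by repeated combination.
Its \emph{products} are the assembled assemblies that combine with no assembled assembly.
A \emph{staged assembly system (SAS)} is a directed acyclic \emph{mix graph} whose vertices are called \emph{bins}.
Each source bin has a single tile as its product, and every other bin mixes the products of its in-neighbors.
As in~\cite{Staged}, we require every mixing to assemble only finitely many assemblies.
Otherwise a system could discard an assembly by letting it grow forever.

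A SAS \emph{produces} an assembly if that assembly is the only product of some bin.
The \emph{size} of a SAS is its number of edges.
Its \emph{depth}, or number of stages, is the length of its longest path.

A \emph{polyomino} is a finite connected set of labeled lattice cells, up to translation.
The labels of an assembly form its \emph{label polyomino}.
The \emph{scaled copy} $P^c$ replaces each cell of $P$ by a $c\times c$ square of cells with the same label.

\section{SAS Size Lower Bound}
\label{sec:lower}

Fix an optimal universal machine that simulates other machines with polynomial overhead.
Let $K(P)$ be the length of a shortest program printing the list of labeled cells of $P$.
Throughout, constants may depend on this machine and on the label alphabet.

Call $P$ \emph{primitive} if it is not $Q^c$ for any $c>1$.
Every polyomino is a scaled copy of a unique primitive one, and the scale is the greatest common divisor of the distances between parallel lattice lines along which the shape or label changes.
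Following~\cite{SW}, we regard all scaled copies as one shape, whose complexity is that of its primitive member.
The next lemma is the usual information bound~\cite{SW,Winslow,Chalk}.

\begin{lemma}
\label{lem:lower}
Fix $\tau$, and let $P$ be primitive.
Any SAS at temperature $\tau$ producing an assembly with label polyomino $P^c$, for any $c$, has size $\Omega(K(P)/\log K(P))$.
\end{lemma}

\begin{proof}
A SAS of size $s$ uses $O(s)$ bins, tile types, and glues, so it and its output bin can be described with $O(s\log s)$ bits.
All mixings are finite, so their products can be computed from this description.
Hence $P^c$ and then $P$ can be computed, and $K(P)=O(s\log s)$.
\qed
\end{proof}

The temperature must be fixed, since large glue strengths can themselves encode a shape~\cite{Schweller}.

\section{SAS Size Upper Bound}
\label{sec:upper}

Fix a polyomino $P$ and a program $p$ printing it in $t$ steps.
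By padding, we may assume that $|p|$ exceeds any given constant.
Sections~\ref{sec:loops}--\ref{sec:arcs} are combinatorial.
They define a loop through a scaled copy of $P$, local rules that allow only arcs of this loop, and local conditions forcing two arcs to complete each other.
Sections~\ref{sec:blocks} and~\ref{sec:system} implement these rules with tiles.

\subsection{Loops}
\label{sec:loops}

Direct the lattice like a grid of one-way streets: even rows go east, odd rows west, even columns south, and odd columns north.
A \emph{loop} is a directed simple cycle of cells that follows the streets.
An \emph{arc} is a nonempty set of consecutive cells of a loop, and is \emph{proper} if it omits some cell.

To \emph{refine} a loop by an odd number $N$, replace each cell by an $N\times N$ square.
All four corner cells of the square have the coordinate parities of the old cell.
Start at the corner where both streets point into the square, and traverse the columns one after another in alternating directions.
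This \emph{serpentine} follows the streets and ends at the opposite corner.
From there, one step in the direction of the old loop reaches the start of the next serpentine, so the result is again a loop.

\paragraph{Rooms, districts, and plots.}
Fix a spanning tree of the cells of $P$.
Scale the lattice by 2 and call the image of each original cell, in $P$ or not, a \emph{room}.
The four cells of a room form a loop.
For each tree edge, replace the two steps along the common side of its rooms by the two steps across that side.
This merges the rooms of $P$ into one loop.

Refine this loop by 3 and call the new cells \emph{districts}, so that a room has $6\times6$ districts.
Number the districts in rooms of $P$ from 1 to $36|P|$.
Refine again by $36|P|+3$ and call the new cells \emph{plots}.
Rooms, districts, and plots keep their names, as regions, under further refinement.

The side between two adjacent cells is \emph{open} if the cells lie in the same room of $P$ or in two rooms joined by a tree edge.
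Otherwise it is a \emph{wall}.
Our loops cross only open sides.
A lattice point is \emph{interior} if all four sides meeting it are open.

\paragraph{Colors and types.}
Give each plot of the plane a \emph{color} with three components:
\begin{enumerate}
\item The coordinates of its district modulo 12.
\item A picture of the $3\times3$ rooms centered on its room, showing which belong to $P$, their labels, and the tree edges among them.
\item A \emph{mark}, present if its district has a number $\nu$ and the plot lies in row $\nu$ or column $\nu$ of the district (counting from 0).
\end{enumerate}
Smaller cells inherit the color of their plot.
There are $O(1)$ colors.
The colors of two adjacent cells reveal whether they share a district, whether they share a room, and whether the side between them is open.

The \emph{type} of a cell consists of its \emph{parity class} (its coordinates modulo 2) and the colors of the $3\times3$ cells centered on it.
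A \emph{transition} of a loop is the pair of types of two consecutive cells.
The parity classes in a transition determine the direction of the step.
The \emph{window} of a cell is the triple of types of its predecessor, itself, and its successor.
It determines the \emph{entry side} and \emph{exit side} of the cell.
Refinement has the following property:
\begin{itemize}
\item[$(*)$] The window of a new cell is determined by its position in its square and the window $(\alpha^-,\alpha,\alpha^+)$ of the old cell.
It depends on $\alpha^-$ only for the first cell of the serpentine, and on $\alpha^+$ only for the last.
\end{itemize}

\begin{lemma}
\label{lem:period}
There is a constant $\pi\ge1$ with the following property.
Let $\Gamma$ be the loop of plots refined $\pi$ times by 5.
If $\Gamma$ is refined $j$ more times by odd numbers at least 5, the resulting set of transitions depends only on $\Gamma$ and $j \bmod \pi$.
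\end{lemma}

\begin{proof}
The type of a new cell is determined by the old type, the parities of its position, and which of its two coordinates equal $0$ or $N-1$.
The same pairs of such descriptions occur consecutively in the serpentine for every odd $N\ge5$.
So refinement acts on sets of transitions by a map $\Phi$ independent of $N$ and $P$.
There are $O(1)$ such sets, so $\Phi^{2\pi}=\Phi^{\pi}$ for some constant $\pi\ge1$.
\qed
\end{proof}

\subsection{Snakes}
\label{sec:snakes}

A \emph{plate} consists of a window and four binary strings, the \emph{codes} of its sides.
Its own type tells which of its sides are open.
Two plates on adjacent cells \emph{agree} if their codes on the common side are equal or one of them has a wall there.
A \emph{snake} is a nonempty sequence of plates on distinct cells such that the exit side of each plate is the entry side of the next, and \emph{all} adjacent plates agree.

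We define loops $\Gamma_h,\dots,\Gamma_0$ and plate sets $H_h,\dots,H_0$ so that each $H_k$ simulates $H_{k+1}$.
The simulation adapts the fixed-point construction with variable zoom of~\cite{DRS}.

\paragraph{Parameters.}
Let $a$ be the least integer with $2^a\ge4|p|$, let $r\ge3$ be a constant chosen below, and put
\[ L_k=2^{a2^k}, \qquad N_k=L_k^r-1 . \]
The codes of $H_k$ have a common length $\ell_k=2r\log_2 L_k+O(1)$.

The top level is $\Gamma_h=\Gamma$.
Give distinct numbers to the sides of its cells.
The set $H_h$ has one plate for each cell of $\Gamma$, with the window of that cell and the numbers of its sides as codes.
A fixed algorithm runs $p$ and lists these plates in $T$ steps, where $t\le T\le(t+|p|)^{O(1)}$.
Let $h$ be the least positive multiple of $\pi$ with $L_h\ge T$, so that the side numbers fit in $\ell_h$ bits.

For $k<h$, let $\Gamma_k$ be $\Gamma_{k+1}$ refined by $N_k$.
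Let $\mathcal T_k$ be the set of transitions of $\Gamma_k$.
By Lemma~\ref{lem:period}, a table of $O(1)$ bits gives $\mathcal T_k$ from $k\bmod\pi$.
Let $w_k$ be a self-delimiting encoding of $p$, this table, $a$, $r$, $k+1$, and a constant string $\mu$ chosen below.
It has at most $L_k$ bits, and we extend it by zeros.

\paragraph{The construction.}
Let $k<h$ and $N=N_k$.
A plate of $H_k$ is given by:
\begin{enumerate}
\item A \emph{position} $(x,y)\in\{0,\dots,N-1\}^2$.
\item A \emph{parent window} $(\alpha^-,\alpha,\alpha^+)$ with $(\alpha^-,\alpha),(\alpha,\alpha^+)\in\mathcal T_{k+1}$.
\item A \emph{column tuple} and a \emph{row tuple}, each with one bit for each of the four compass directions. The two are equal if $x=y$.
\item A Wang tile for a fixed one-tape machine $U$.
\end{enumerate}
The Wang tiles are the standard ones whose rows spell successive configurations.
If $y=0$, the lower color of the Wang tile is square $x$ of the initial configuration.
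That square holds bit $x$ of $w_k$, the column tuple, and the parent window, and the head starts at $x=0$.
No head crosses the west or east boundary of the $N\times N$ square.
The upper colors of row $N-1$ show no state except the accepting one, which is stationary.

The window of the plate is given by $(*)$.
Each code begins with the \emph{name} of its side: $(x,y)$ for west and south, $(x+1\bmod N,\,y)$ for east, and $(x,\,y+1\bmod N)$ for north.
The name shows whether the side is \emph{outer}, meaning on the boundary of the $N\times N$ square, or \emph{inner}.
The rest of the code is as follows.
\begin{itemize}
\item An inner side carries the parent window, the Wang color, and a tuple: the row tuple on east and west sides, and the column tuple on north and south sides.
\item An outer side \emph{displays} the bit of that same tuple belonging to the direction it faces.
If it is the entry side it also carries $(\alpha^-,\alpha)$, and if it is the exit side it also carries $(\alpha,\alpha^+)$.
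\end{itemize}

The machine $U$ reads $w_k$ and a \emph{candidate} plate, consisting of the parent window and the first $\ell_{k+1}$ bits of each of the four tracks formed by the tuples.
It then simulates the machine described by $\mu$ on $w_k$ and the candidate.

Consider the following machine $V$, whose input is $w_{j-1}$ and a candidate.
It runs the listing algorithm for $L_j$ steps.
If the algorithm finishes and $\pi$ divides $j$, then $V$ accepts exactly the listed plates.
Otherwise $V$ accepts exactly the plates obeying the rules above for level $j$, forming $w_j$ with the string $\mu$ found in its input.
This check is fast, because the codes reveal the position and the other items have $O(1)$ possibilities.
The definition of $V$ does not depend on the value of $\mu$ or $r$, and we now let $\mu$ be a description of $V$.

For $k<h$, the machine $U$ then accepts exactly the plates of $H_{k+1}$.
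For large $a$, the relevant inputs have length $O(L_k)$, so $U$ halts within $L_{k+1}^C=L_k^{2C}$ steps for a constant $C\ge1$ independent of $r$.
Taking $r=2C+1$ makes this less than $N_k$.

\begin{lemma}
\label{lem:square}
Let $k<h$.
Suppose plates of $H_k$ with a common parent window fill an $N_k\times N_k$ square according to their positions, and adjacent plates agree.
Then the parent window and the first $\ell_{k+1}$ bits displayed along each side form a plate of $H_{k+1}$.
Every plate of $H_{k+1}$ arises in this way, with all further displayed bits 0.
\end{lemma}

\begin{proof}
Inner sides are open, so their codes match.
Thus tuples are constant along rows and columns, and row $i$ has the same tuple as column $i$.
The four displayed strings are therefore the four tracks given to $U$, and the Wang tiles spell an accepting computation.
Conversely, a plate of $H_{k+1}$ has both of its transitions in $\mathcal T_{k+1}$.
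Using its codes, extended by zeros, as the tracks gives a computation that accepts within the square.
\qed
\end{proof}

\begin{lemma}
\label{lem:complete}
Plates of $H_k$ can be placed on all cells of $\Gamma_k$, each with the window of its cell, so that adjacent plates agree.
\end{lemma}

\begin{proof}
This is immediate for $k=h$.
Given a placement for $k+1$, replace each plate by a square from Lemma~\ref{lem:square}.
Across an open side, two squares have the same names and displayed bits.
They also carry the same transition at the one place, if any, where the loop crosses.
\qed
\end{proof}

The converse is the key property of the construction.
A snake may contain an impossible computation, but its windows are always those of an actual part of the loop.

\begin{lemma}
\label{lem:sound}
Every snake of plates of $H_k$ can be translated onto an arc of $\Gamma_k$ so that each plate has the window of its cell.
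\end{lemma}

\begin{proof}
We use downward induction.
For $k=h$, the number of a plate's exit side identifies the next plate as its successor in $\Gamma$.

Let $k<h$.
Entry and exit sides are open, so consecutive plates have equal codes there.
Cut the snake into \emph{runs} wherever it crosses an outer side.
Within a run, the parent window is constant and the positions follow the serpentine.
At a cut, the snake passes from the last position of one serpentine to the first position of another.
The two parent windows then have the form $(\alpha^-,\alpha,\alpha^+)$ and $(\alpha,\alpha^+,\beta)$.
By the names of the sides, all runs lie in squares of one $N_k\times N_k$ grid.
Every run fills its square, except that the first may be a proper suffix of a serpentine and the last a proper prefix.
A snake with a single run may be any segment of a serpentine.

Suppose no run fills its square.
Then there is a single run missing the first or last position, or there are two runs, a proper suffix followed by a proper prefix.
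In both cases $(*)$ shows that all windows in the snake are determined by the positions and \emph{one} transition of $\mathcal T_{k+1}$.
That transition occurs in $\Gamma_{k+1}$, and we place the snake at an occurrence.

Otherwise, Lemma~\ref{lem:square} turns the full runs into plates of $H_{k+1}$ on distinct squares.
If two of these are adjacent across a side open for both, the displayed bits along that side are equal.
So these plates form a snake, which by induction can be placed on $\Gamma_{k+1}$ with correct windows.
This places the full runs correctly.
A partial last run lies in the next square of the loop, and the first two types of its parent window are correct.
The third may be wrong, but by $(*)$ it affects only the last position, which the run does not contain.
A partial first run is symmetric.

So the snake follows $\Gamma_k$.
Its cells are distinct, so they form an arc.
\qed
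\end{proof}

\subsection{Complementary arcs}
\label{sec:arcs}

Let $R$ be the set of cells of $\Gamma_0$; it is a scaled copy of $P$.
The \emph{style} of a cell lists the labels of the $3\times3$ cells centered on it (blank outside $R$) and the open sides among them.
The type of a cell determines its style.
Each lattice point has two \emph{triangles} of cells around it, $\{\mathrm{NW},\mathrm{NE},\mathrm{SW}\}$ and $\{\mathrm{SE},\mathrm{NE},\mathrm{SW}\}$, with \emph{corner cells} NW and SE respectively.

Let $R'$ be a translate of $R$, carrying its loop, colors, and walls with it.
Let $X$ be a proper arc of $R$ and $Y$ a proper arc of $R'$, disjoint from $X$.
Call a side \emph{joint} if it lies between a cell of $X$ and a cell of $Y$ and is open in both $R$ and $R'$.

\begin{lemma}
\label{lem:rigid}
Suppose that:
\begin{enumerate}
\item[(i)] Some side is joint.
\item[(ii)] The colorings of $R$ and $R'$ agree on the six cells touching each joint side.
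\item[(iii)] No triangle at a point interior in both $R$ and $R'$ has one cell in $X$, one in $Y$, and one in neither.
\end{enumerate}
Then either $X\cup Y=R$ and each cell of $Y$ has the same style in $R$ as in $R'$, or $X\cup Y=R'$ and each cell of $X$ has the same style in $R'$ as in $R$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the plane graph on the cells of $R$ whose edges are the open sides.
Since rooms are joined along a tree, the bounded faces of $\Lambda$ are exactly the interior points.
Both $X$ and $R\setminus X$ are arcs, hence connected.
So the set $\gamma$ of open sides between them is a minimal cut, and thus a simple cycle in the dual graph.
It follows that $\gamma$ is a connected curve, consecutive sides of $\gamma$ meet at interior points, and each interior point meets zero or two of its sides.
The same holds for the cut $\gamma'$ of $Y$ in $R'$.

\textsc{The cuts coincide.}
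A joint side belongs to both $\gamma$ and $\gamma'$.
By (ii), an endpoint $z$ of this side is interior in both $R$ and $R'$ or in neither.
Suppose it is interior.
The joint side lies between two cells of a triangle at $z$, and (iii) puts that whole triangle in $X\cup Y$.
If one of the cells NE and SW is in $X$ and the other in $Y$, then (iii) puts the other triangle in $X\cup Y$ too.
If both are in $X$, then the corner cell of the first triangle is in $Y$, and the fourth cell must be in $X$, since otherwise four sides of $\gamma$ would meet at $z$.
The case of both in $Y$ is symmetric.

So all four cells at $z$ are in $X\cup Y$, and every side of $\gamma$ or $\gamma'$ at $z$ is joint.
Starting from (i) and following the curves in both directions, we find that $\gamma=\gamma'$ and all its sides are joint.
By (ii), the colorings agree on every cell touching $\gamma$.

\textsc{Long cuts.}
Suppose $\gamma$ contains an entire side of a district of $R$.
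The colors at an end of this side show four districts meeting, so the district grids of $R$ and $R'$ coincide.
The position of the marked plot along the side gives the number of an adjacent district.
That district therefore has the same location in $R$ and $R'$, so $R'=R$.
Now $Y$ and $R\setminus X$ are components of $\Lambda-\gamma$ with a common cell, so they are equal.

\textsc{Short cuts.}
Suppose $\gamma$ contains no entire side of a district.
Each district is an arc, so at most two districts meet both $X$ and $R\setminus X$.
Every side in $\gamma$ lies in or on the boundary of one of these, since otherwise it would lie between two undivided districts whose entire common side is in $\gamma$.
As $\gamma$ is connected, its bounding box $D$ is at most two districts, or a third of a room, wide and high.

Every lattice line meeting $D$ passes through a lattice point of $\gamma$, where the colors reveal whether the line is a room boundary.
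So the cells touching $D$ are divided into rooms in the same way in $R$ and $R'$.
The picture in the color of any one cell touching $\gamma$ shows all these rooms.
Hence $R$ and $R'$ have the same labels on the cells touching $D$ and the same walls between them.
In particular, cells contained in $D$ have the same style in both.

Every room has a row and a column of cells disjoint from $D$.
A cell not contained in $D$ can reach one of these along its own column or row, crossing no side contained in $D$.
Such rows and columns can also be chosen to continue into any room joined by a tree edge.
So the cells of $R$ not contained in $D$ lie in one component of $\Lambda-\gamma$, and the other component $Z$ is contained in $D$.
Since styles agree in $D$, the set $Z$ is also one of the two parts into which $\gamma$ cuts $R'$.
If $Z=R\setminus X$, then $Z$ meets $Y$, so $Z=Y$ and $X\cup Y=R$.
If $Z=X$, then $Z=R'\setminus Y$ and $X\cup Y=R'$.
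In both cases the claim about styles concerns only cells of $Z$.
\qed
\end{proof}

\subsection{Blocks}
\label{sec:blocks}

We implement each plate of $H_0$ by small assemblies called \emph{blocks}, in two \emph{families} $\famA$ and $\famB$.
All blocks are cut from one periodic pattern.
Information is stored only in which parts of the pattern are present, so filling in the missing parts erases it.

\paragraph{The blueprint.}
The pattern is described by a periodic graph whose vertices are called \emph{parts}.
Each cell $u$ has a part $\pt b_u$.
All other parts belong to \emph{sites} of three kinds:
\begin{itemize}
\item A \emph{slot} between adjacent cells $u,u'$ is a path $\pt b_u,\pt c_u,\pt q,\pt c_{u'},\pt b_{u'}$.
Cell $u$ \emph{claims} the slot by taking $\{\pt c_u,\pt q\}$.
Two claims overlap, and a single claim does not reach the other cell.
\item A \emph{clasp} between adjacent cells is a path $\pt b_u,\pt c_u,\pt c_{u'},\pt b_{u'}$.
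Cell $u$ \emph{offers} the clasp by taking $\pt c_u$.
Two offers bond.
\item A \emph{hub} belongs to a triangle.
It has a center $\pt z$ and, for each cell $u$ of the triangle, three paths:
\[ \pt b_u,\pt c^{\famA}_u,\pt q^{\famA}_u,\pt d^{\famA}_u,\pt z; \qquad
   \pt b_u,\pt c^{\famB}_u,\pt q^{\famB}_u,\pt d^{\famB}_u,\pt z; \qquad
   \pt b_u,\pt e_u,\pt f_u,\pt z. \]
\end{itemize}
Two slots compare one bit.
The western or southern cell claims the first slot for 0 and the second for 1, and the other cell does the reverse.
The claims are disjoint exactly when the bits are equal.

Every triangle has a hub.
For each family, every side has $2\ell_0$ slots for comparing codes, and eight clasps called \emph{links}, indexed by a direction of crossing and a parity class.
Every side also has two clasps called \emph{seams}, and $O(1)$ slots for comparing the colors of the six cells touching it; these are shared by the families.

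Put $\pt b_u$, $\pt c_u$, $\pt c^{\famA}_u$, $\pt c^{\famB}_u$, and $\pt e_u$ in the square of $u$.
Put the part $\pt q$ of a slot in the western or southern square, and the remaining parts of a hub in the square of its corner cell.
Slots and clasps run in parallel across the middle of a side, and each hub is a star of nine paths near its lattice point.
This drawing has no crossings.
So for some even $m=O(\ell_0)=O(a)$, it can be laid out periodically with $m\times m$ \emph{pixels} per cell, with each part a connected set of pixels in its square and each edge a chosen contact between two pixels.
Give leftover pixels to neighboring parts in the same square, so that the parts partition the square.

\paragraph{The tiles.}
A slot or clasp is \emph{active} if its side is open, and a hub is active if its lattice point is interior.
The style of a cell $u$ tells which of its sites are active.
The \emph{body} for a style is $\pt b_u$ together with the parts of inactive sites lying in the square of $u$; it is connected.
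An active site has one \emph{version} for each labeling of its cells.

Use a separate tile type for each pixel of each body and each pixel of each version of a part, labeled like the cell containing it.
Adjacent pixels within a body or a part are joined by a glue used nowhere else.
Each edge of an active site has one glue per version, placed at its contact, and a body carries the glues of the versions that its style dictates.
All other glues are null, and all positive glues have strength 1.
There are $O(m^2)$ tile types.
Each positive glue occurs at one position modulo $m$, so bonded assemblies always share a grid of cells.

Let $A^*$ consist of the correct body on every cell of $R$ and the correct version of every part of every active site.
Its label polyomino is $R^m$.
Abutting sides in $A^*$ have equal glues, and no positive glue is exposed.

A \emph{block} of family $F$ for a plate of $H_0$ consists of the body for its style and the following \emph{fittings}:
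\begin{enumerate}
\item On each open side, the claims for its code in the slots of $F$, and the claims for the six colors given by its type in the shared slots.
\item On each open side, one seam offer.
Family $\famA$ offers the first seam from the west or south and the second from the east or north, and family $\famB$ does the reverse.
\item At each active hub, the \emph{peg} $\{\pt c^F_u,\pt q^F_u\}$ and the \emph{socket} $\pt e_u$.
\item Optionally, an offer of a link of $F$ on the exit side, and optionally one on the entry side.
Each is indexed by the direction of that step and the parity class of the cell the step leaves.
\end{enumerate}
Disjoint blocks can bond only at a link, if they are in the same family, or at a seam, if they are not.

There are polynomially many blocks in $|p|$, too many to build separately.
We share work between them, storing $w_0$ by the table-splitting method of Lupanov~\cite{Lupanov}.

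\begin{lemma}
\label{lem:blocks}
There is a $\tau=1$ SAS of size $O(2^a/a)$ and depth $O(1)$ in which, for each family, the products of $O(1)$ bins are together exactly the blocks of that family.
\end{lemma}

\begin{proof}
A body, part, or fitting is made in one mixing of its tile types.
There are $O(a)$ of these, so making all of them takes $O(a^3)$ edges.

Consider partial blocks and fittings for a single family and window.
No two of them bond except when a fitting attaches to a body.
Indeed, opposite claims on a slot overlap, the two halves of a seam belong to different families, and the entry and exit links have different parity classes.
So mixing partial blocks with a set of fittings that they lack adds those fittings to each of them, and pouring partial blocks together causes no reaction.

The coordinates $x,y$ of a plate have $ra$ binary digits.
Choose $g$ with $a/4<2^g\le a/2$.
Cut the digit positions into $O(1)$ groups of at most $a/4$ consecutive digits, with cuts after the lowest $g$ and the lowest $a$ digits.
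The \emph{signature} of a block records:
\begin{itemize}
\item its family, its optional offers, items 2--4 of its plate, and the parities of $x$ and $y$;
\item for each group, the carries into and out of the group when 1 is added to $x$ and when 1 is added to $y$;
\item for each group, whether $x$ and $y$ agree there, and whether each agrees there with each of $0$, $1$, $N_0-2$, and $N_0-1$.
\end{itemize}
There are $O(1)$ signatures, and we treat each one that occurs separately.
The signature determines the window and all fittings except the claims for the digits of the names.
It also determines whether the rules of $H_0$ hold, except for the rule involving bit $x$ of $w_0$ when $y=0$ and $x<2^a$.
The positions fitting a signature are obtained by choosing independently one of at most $2^{a/2}$ \emph{options} for each group.
Each option determines the claims for its digits, and we collect these claims in a bin using $O(a)$ edges.

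Start with the body and the fittings determined by the signature.
To \emph{process} a group, mix the current bin separately with the bin of each option, and pour the results together.
Processing all groups takes depth $O(1)$ and $O(a2^{a/2})$ edges, and finishes every non-exceptional signature.

For a signature with $y=0$ and $x<2^a$, first process the groups above the lowest $a$ digits.
Then process the remaining groups other than the lowest, without pouring results together.
This yields one bin for each admissible value $i=\lfloor x/2^g\rfloor$, using $O(2^{a-g})$ edges.
Pour together those bins for which bits $2^gi,\dots,2^gi+2^g-1$ of $w_0$ form the same string.
At most $2^{2^g}\le2^{a/2}$ bins result.
In each, process the lowest group using only the options at which the string has the bit required by the signature, dropping the bin if there are none.
Pour all results together.
The total is $O(2^{a-g}+a2^{a/2}+a^3)=O(2^a/a)$ edges.
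\qed
\end{proof}

\subsection{The system}
\label{sec:system}

The rest of the system grows snakes, pairs them, and fills them in.

\begin{lemma}
\label{lem:grow}
Mixing all blocks of one family assembles finitely many assemblies.
Each can be placed on an arc of $\Gamma_0$ with every block having the type of its cell.
Every arc is occupied in this way by some product.
\end{lemma}

\begin{proof}
Bonds between blocks join an exit link to an entry link, and a block has at most one of each.
So an assembly is a directed path or cycle of blocks.
Bodies do not overlap, so the blocks occupy distinct cells.
Claims do not overlap, so adjacent plates agree.
Cutting a cycle anywhere, we obtain a snake, and Lemma~\ref{lem:sound} applies.

Given an arc, take the plates of Lemma~\ref{lem:complete} along it, with all links offered except the entry of the first block and the exit of the last.
These blocks are disjoint and bond in sequence.
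The result has no unused link and so is a product.
\qed
\end{proof}

\paragraph{Tokens.}
For a family $F$, a version of a hub, and a cell $u$ of its triangle, the \emph{token} is
\[ \{\pt z,\pt f_u\}\cup\{\pt d^F_{u'},\pt q^F_{u'} : u' \text{ is one of the other two cells}\}. \]
It is made in one mixing of its tile types.
A token can bond only through $\pt f_u$ to the socket $\pt e_u$.
Any other part adjacent to it lies in a token or peg that would overlap it, at $\pt z$ or at some $\pt q^F_{u'}$.

Mix the products of Lemma~\ref{lem:grow} for family $F$ with every token of $F$ that can attach to one of them.
Blocks of the arc at the other two cells of a triangle exclude a token by their pegs.
So each arc gains a token at exactly those active hubs whose triangle contains just one of its cells.
No token remains as a product.
Two arcs still cannot combine, since they could not before and an attached token has no usable contact left.
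Call the products \emph{$F$-pieces}.

Call an assembly \emph{complete} if it is a subassembly of $A^*$ made of whole parts and containing all the bodies.

\begin{lemma}
\label{lem:pair}
Mixing all $\famA$-pieces and $\famB$-pieces assembles finitely many assemblies, and every product is complete.
\end{lemma}

\begin{proof}
A piece on the whole loop is complete.
A complete assembly combines with nothing in this bin.
Its exposed glues belong to active sites, and anything bonding there has a body on a cell of that site, which would overlap.

Two pieces of the same family do not combine.
Suppose an $\famA$-piece on a proper arc $X$ combines with a $\famB$-piece on a proper arc $Y$, where $X\subset R$ and $Y\subset R'$ are placed as in Lemma~\ref{lem:grow}.
They bond at a seam, which gives condition (i) of Lemma~\ref{lem:rigid}.
Their claims in the shared slots are disjoint, which gives (ii).
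If a triangle violated (iii), both pieces would have a token in its hub, and the tokens would overlap at $\pt z$.
So the lemma applies.
The union has a body on every cell of a translate of $R$, and all styles, hence all versions, are correct.
It is therefore complete.

It remains to show that no piece on a proper arc $X$ is a product.
By Lemma~\ref{lem:grow}, the other family has a piece on $R\setminus X$.
Place both on $R$.
They agree about which sites are active and about their versions.
Their codes use different slots, so a wrong computation in either is harmless.
Their claims in the shared slots encode equal colors, and offers never overlap.
An active triangle has three cells, so at most one of the two pieces has a token in its hub.
That token avoids the pegs of the other family.
So the pieces are disjoint, and they bond at a seam where the loop leaves $X$.
\qed
\end{proof}

\begin{theorem}
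\label{thm:main}
Let $p$ be a program printing a polyomino $P$ in $t$ steps.
There is a $\tau=1$ SAS of size $O(|p|/\log|p|)$ and depth $O(1)$, with $O(\log^2|p|)$ tile types, producing an assembly with label polyomino $P^c$, where $t\le c\le(t+|p|)^{O(1)}$.
\end{theorem}

\begin{proof}
Start with the products of Lemma~\ref{lem:pair}.
A site has at most 25 parts.
Order them so that each is adjacent in the blueprint to a body or an earlier part.
In round $i=1,\dots,25$, mix the current assemblies with those versions of the $i$th part of each site that are missing from at least one of them.

These parts do not bond to each other, and each can attach somewhere, so none remains as a product.
The glues of neighboring parts admit only the correct version at each place, and every missing $i$th part has a neighbor present.
Two complete assemblies cannot be joined at a site, directly or through a new part, since both would contain the bodies of its cells.
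So round $i$ fills in exactly the $i$th parts, and after the last round the only product is $A^*$.

Lemma~\ref{lem:blocks} uses $O(2^a/a)=O(|p|/\log|p|)$ edges, and everything else uses $O(a^3)$.
The depth is constant.
The scale is
\[ c=6\cdot(36|P|+3)\cdot5^{\pi}\cdot m\cdot\prod_{k<h}N_k . \]
Here $|P|\le t$ and $t\le L_h\le\prod_{k<h}N_k\le L_h^r$.
By the choice of $h$, we have $L_h\le\max(L_0,T)^{2^\pi}=(t+|p|)^{O(1)}$.
\qed
\end{proof}

Taking a shortest program and applying Lemma~\ref{lem:lower} gives the optimum for every shape.

\begin{theorem}
\label{thm:tight}
For every primitive polyomino $P$ and every fixed $\tau\ge1$, the smallest SAS at temperature $\tau$ producing a scaled copy of $P$ has size $\Theta(K(P)/\log K(P))$.
\end{theorem}

\begin{proof}
For $\tau>1$, give every positive glue in Theorem~\ref{thm:main} strength $\tau$.
\qed
\end{proof}

\begin{corollary}
There is a constant $d$ such that, for every computable $f$ and all large $s$, some $\tau=1$ SAS of size at most $s$ and depth at most $d$ produces a square of side greater than $f(s)$.
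\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to a program of length $O(\log s)$ that runs for more than $f(s)$ steps and then prints a single cell.
\qed
\end{proof}

\subsection{Constant-glue constructions}
\label{sec:glues}

Glues can be replaced by geometry as in~\cite{Staged,Winslow}.
We give the details because the scaled copy must remain exact.

\begin{theorem}
\label{thm:glues}
The size and scale bounds of Theorem~\ref{thm:main} can be achieved at $\tau=1$ with 12 positive glues, $O(1)$ tile types, and depth $O((\log\log|p|)^2)$.
\end{theorem}

\begin{proof}
Take the system of Theorem~\ref{thm:main} and delete the bins with no path to the last one.
Every assembly assembled in any remaining bin is then a subassembly of $A^*$.

Replace each tile type by a square \emph{macrotile} of side $O(\log m)$ with the same label.
A side with the null glue is flat.
A side with a positive glue spells the number of that glue, each bit followed by its complement, in unit bumps and dents away from the corners.
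Opposite sides use opposite conventions, so two such sides fit exactly when their glues are equal.
A glue determines the labels on both of its sides, and we give the bumps the label of the far side.

Each such side also has one real glue, its \emph{port}, at a fixed position.
There are four port glues, chosen by the orientation of the original side and the parity of the pixel line containing it.
This is well defined because $m$ is even, and the ports of one macrotile are all different.

If the images of two assemblies combine, a port aligns them and the geometry forces equal glues there, so the originals combine.
If the originals combine, the result is a subassembly of $A^*$, in which abutting sides have equal glues, so the images combine.
By induction, every bin has the images of its former products.
No positive glue of $A^*$ is exposed, so its image is an exact scaled copy.

Build each macrotile along a rooted spanning tree of its pixels.
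Give a tree edge one of eight further glues, according to its direction and the parity of its depth.
The bin for a pixel mixes its tile with the finished subtrees of its children.
Only the intended tree glues can bond in this bin, and no two ports match.
All macrotiles together take $O(m^2\log^2m)$ edges and depth $O(\log^2m)$, where $m=O(\log|p|)$.
\qed
\end{proof}

\section{SAS over PCFG Separation}
\label{sec:pcfg}

A PCFG~\cite{Winslow} has one rule for each non-terminal, defining a polyomino as a disjoint union of translated polyominoes of other symbols.
Its size is the total number of symbols on the right-hand sides.

\begin{theorem}
If a PCFG $G$ derives a polyomino $P$ with $n$ cells, then a $\tau=1$ SAS of size $O(|G|\log n/\log\log n)$ with 12 glues produces $P^c$ for some $c=n^{O(1)}$.
The factor $\log n/\log\log n$ is optimal in the worst case, at any scale and any fixed temperature.
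\end{theorem}

\begin{proof}
We may assume $|G|=O(n)$, since $P$ has a grammar of that size.
Each symbol and offset takes $O(\log n)$ bits, so $P$ is printed in polynomial time by a program of length $O(|G|\log n)$.
Apply Theorem~\ref{thm:glues}, noting that $\log(|G|\log n)\ge\log\log n$.

For the lower bound we use the \emph{stagglers} of~\cite{Winslow}: stacks of $\Theta(\log n)$ horizontal bars of length $\Theta(n/\log n)$, each offset from the one below.
Each has a PCFG of size $O(\log n)$.
Those with a nonzero first offset are primitive, and there are $2^{\Omega(\log^2n)}$ of them.
So one has $K(P)=\Omega(\log^2n)$, and Lemma~\ref{lem:lower} requires size $\Omega(\log^2n/\log\log n)$.
\qed
\end{proof}

The $O(\log n)$ bound of~\cite{Winslow} has a smaller, linear scale and is stated for \emph{singular} systems, in which every bin has one product.
Ours gives an exact copy and the optimal factor, but uses bins with many products.

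\section{Conclusion}

Up to scaling, the size of the smallest staged system for a polyomino is determined by its Kolmogorov complexity, and cooperation saves at most a constant factor.
Our assemblies are not fully connected, and they rely on the usual convention that pieces may be placed from outside the plane.
It remains open whether the same bound holds at $\tau=1$ when pieces must slide together within the plane, and whether it holds for singular systems.

\end{document}
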